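\documentclass[aps,prl,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Pw}{\mathcal{P}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exact statistics of power release and bursts for a crack front in a L\'evy toughness landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power released by a slow crack in an artificial rock is distributed as two successive power laws, with exponents $1.4\pm0.15$ and $2.5\pm0.1$ and a rate-independent crossover. Neither quasi-static depinning theory nor its Brownian mean-field version gives this law. We solve, at any driving rate, a crack front whose toughness landscape has scale-free drops of index $\mu$. Two power laws and a rate-independent crossover follow, and the exponents sum to $4$ whatever $\mu$; the measured sum is $3.9\pm0.2$. We also obtain the joint law of burst size and duration at any detection threshold. Once $\mu$ is read from the upper exponent, the lower one is $3/2$ and the size exponent of small bursts is $4/3$, both within the error bars of the slow-loading data. Finally, we prove that toughness drops skew the mean quasi-static avalanche to the left at every duration.
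\end{abstract}

\maketitle

A slowly loaded heterogeneous solid often breaks by jerks of widely different sizes. When a single crack is involved, this crackling is usually attributed to the depinning of the crack front, seen as a long-range (LR) elastic line in a random toughness landscape \cite{Rice85,Bonamy08}. The picture works well for cracks confined to a weak plane \cite{Maloy06}. Bar\'es, Hattali, Dalmas and Bonamy \cite{Bares14} tested it on bulk specimens of sintered polymer beads. They found the released power $\Pw(t)$ to be proportional to the mean crack speed $v(t)$. Its distribution decays with exponent $a_{small}=1.4\pm0.15$ below a crossover $\Pw_C\approx0.34$~mW and with exponent $a_{large}=2.5\pm0.1$ above it, and none of these three numbers depends on the loading rate. Burst sizes $S$ and durations $D$ obey $P(S)\propto S^{-\tau}$ and $S\propto D^{\gamma}$, with exponents that fall as the rate rises. The mean burst leans to the left. Agreement with theory was only qualitative.

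Part of the disagreement has since been removed: simulations of the LR line at finite rate and threshold give values of $\tau$ and $\gamma$ close to those measured at slow loading \cite{Bares19}. To our knowledge, the distribution of power is still unexplained. Quasi-static LR theory gives $a_{small}=0.38$ \cite{Bares14}. The ABBM model \cite{ABBM}, put forward in Ref.~\cite{Bares14} as an alternative, gives a gamma distribution, hence $a_{small}\le1$ and no second power law. Stable-law arguments show that a fat tail of local velocities can survive spatial averaging \cite{Tallakstad13}, but they concern the upper exponent. Leftward shapes have been obtained from retardation \cite{Zapperi05,Dobrinevski13}, from heavy-tailed branching \cite{Gleeson17} and from a hidden non-equilibrium variable \cite{Baldassarri26}.

Here we change one ingredient of the mean-field theory: its Brownian landscape is replaced by a self-similar one with sudden drops. The crack speed then becomes a branching process known to probabilists \cite{Kawazu71,LiMa15}, and one index $\mu$ fixes all exponents. We derive the two-slope distribution with an error bound uniform in the driving rate, and find $a_{small}+a_{large}=4$. We then solve the burst statistics with the threshold definition used in the experiments, and prove a general inequality for the avalanche shape. The landscape is a hypothesis. Its consequences are derived in full in the appendices, and compared with published fits only.

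{\em Model --} The front has $N$ segments of width $d$, at positions $c_i(t)$ with $c_i(0)=0$. The speed $v_i=\dot c_i$ is proportional to the excess of the local energy release rate $G_i$ over the local fracture energy:
\begin{equation}
\begin{split}
\eta v_i&=G_i-[\Gamma_0-X_i(c_i)],\\
G_i&=\Gamma_0+k(Vt-c_i)+\sum_jJ_{ij}(c_j-c_i).
\end{split}
\label{motion}
\end{equation}
Here $V$ is the driving speed and $k>0$ the unloading factor. The kernel $J_{ij}=J_{ji}\ge0$ is arbitrary; it may be the discretized LR kernel \cite{Rice85}. The $X_i$ are independent centered L\'evy processes without negative jumps, so that toughness builds up continuously but may be lost abruptly. The self-similar processes of this kind obey
\begin{equation}
\av{e^{-\lambda X_i(c)}}=e^{\sigma c\lambda^{\mu}},\qquad 1<\mu\le2 .
\label{stable}
\end{equation}
The case $\mu=2$ is the Brownian force model, whose center of mass follows the ABBM dynamics \cite{Dobrinevski12} and whose link with branching is discussed in Ref.~\cite{LeDoussal22}. We take $1<\mu<2$, so that drops of depth $z$ occur with density $\propto z^{-1-\mu}$, and write $\beta=\mu-1$.

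We measure time in units of $t_0=\eta/k$ and speed in units of $v_c=(\sigma/k)^{1/\beta}/(N\eta)$. For every $N$ and $J$, the mean speed $v=N^{-1}\sum_iv_i$ is then a Markov process whose generator obeys (Appendix A)
\begin{equation}
\mathcal{L}e^{-\lambda v}=[v\psi(\lambda)-r\lambda]e^{-\lambda v},\qquad \psi(\lambda)=\lambda+\lambda^{\mu},
\label{gen}
\end{equation}
with $r=V/v_c$. This is a stable continuous-state branching process with immigration \cite{Kawazu71,LiMa15}. Its steady state has mean $r$ and the known transform \cite{Pinsky72,LiMa15}
\begin{equation}
\av{e^{-\lambda v}}=e^{-r\Phi(\lambda)},\qquad
\Phi(\lambda)=\int_0^\lambda\frac{\ud u}{1+u^{\beta}} .
\label{laplace}
\end{equation}

{\em Results --} The released power is $\Pw=d\sum_iG_iv_i$. All $v_i$ are non-negative, so $\Pw/(Nd\,v)$ differs from $\Gamma_0$ by at most $\max_i|G_i-\Gamma_0|$. Multiplying $\eta$, $k$, $J$ and $X_i$ by a common small factor multiplies this bound by that factor and leaves the motion unchanged. Weak disorder therefore gives a constant fracture energy, however large the fluctuations of speed. We work in this limit, where the reduced speed is $v=\Pw/\Pw_C$, with
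\begin{equation}
\Pw_C=\frac{\Gamma_0d}{\eta}\Big(\frac{\sigma}{k}\Big)^{1/\beta},\qquad r=\frac{\av{\Pw}}{\Pw_C}.
\label{pc}
\end{equation}

Consider first the steady-state density $\rho(v)$. For all $r>0$ and all $v\ge r^{1/(2-\mu)}$ (Appendix B),
\begin{equation}
\rho(v)=r\,\frac{m(v)}{v}\left[1+O\Big(\frac{r}{v^{2-\mu}}\Big)\right],
\label{rho}
\end{equation}
where the implied constant depends on $\mu$ only, and
\begin{equation}
m(v)=\frac{\sin\pi\beta}{\pi}\int_0^\infty\frac{e^{-vs}\,s^{\beta}\,\ud s}{1+2s^{\beta}\cos\pi\beta+s^{2\beta}} .
\label{m}
\end{equation}
The function $rm(v)/v$ is the L\'evy density of the law (\ref{laplace}) \cite{Keller12}. Equation (\ref{rho}) shows that it is also the observable histogram, over a range that extends well below the mean speed when $r\ll1$. The large-$s$ and small-$s$ behaviors of the integrand give $m\simeq v^{\beta-1}/\Gamma(\beta)$ for $v\ll1$ and $m\simeq\beta v^{-1-\beta}/\Gamma(1-\beta)$ for $v\gg1$. There are thus two power laws, with
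\begin{equation}
a_{small}=3-\mu,\qquad a_{large}=1+\mu,
\end{equation}
so that, with no free parameter,
\begin{equation}
a_{small}+a_{large}=4 .
\label{sum}
\end{equation}
The driving rate sets only the amplitude and the lower end of the range. It affects neither the exponents nor the crossover (\ref{pc}), as observed. The measured exponents sum to $3.9\pm0.2$. The upper one gives $\mu=1.5\pm0.1$, and for $\mu=3/2$ the histogram reads
\begin{equation}
\rho(v)\simeq\frac{r}{v}\left[\frac{1}{\sqrt{\pi v}}-e^{v}\,\mathrm{erfc}\sqrt v\right],\qquad v\gg r^2 .
\label{rho32}
\end{equation}
A rough estimate of $\av{\Pw}$, the wedge force times the wedge speed, gives $r\sim10^{-2}$ and $10^{-1}$ for the two rates analyzed in Ref.~\cite{Bares14}. Both leave room for the lower power law.

Measured signals are averaged over a time $\delta t$. This leaves $a_{large}$ unchanged for every $\delta t$. It changes $\Phi(\lambda)$ by a relative amount of at most $\delta t(1+\lambda^\beta)/2$ (Appendix B). The statistics at scale $v\sim1/\lambda$ is therefore insensitive to averaging as long as $\delta t\ll\min(1,v^\beta)$.

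We next consider bursts, defined as in Ref.~\cite{Bares14}. A burst is a maximal time interval on which $v$ exceeds the threshold $h=C\av{v}=Cr$. Its duration $D$ is the length of the interval, and its size $S$ is the integral of $v$ over it, that is, the released energy in units of $\Pw_Ct_0$. Let $n(\ud S,\ud D)$ count the bursts per unit time, and let $B(p,q)=\int(1-e^{-pS-qD})\,n(\ud S,\ud D)$. At any rate and threshold, and for $p\ge0$, $q>0$ (Appendix C),
\begin{equation}
B(p,q)=\int_h^\infty(q+pv)\,\rho(v)\,\frac{f(v)}{f(h)}\,\ud v .
\label{B}
\end{equation}
Here $f$ is the first-passage function of Duhalde, Foucart and Ma \cite{Duhalde14}: with $\theta\ge0$ defined by $\psi(\theta)=p$,
\begin{equation}
f(v)=\int_\theta^\infty\!\frac{e^{-vz}\,\ud z}{\psi(z)-p}
\exp\int_{\theta+1}^z\frac{ru+q}{\psi(u)-p}\,\ud u .
\label{f}
\end{equation}

Let $\Nb(S)$ be the rate of bursts larger than $S$, so that $\Nb\propto S^{1-\tau}$ in a scaling range. Three consequences follow. First, for any fixed $r$ and $C$,
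\begin{equation}
\Nb(S)\simeq\frac{h\rho(h)}{\Gamma(1/\mu)}\,S^{1/\mu-1}\qquad(S\to0).
\label{small}
\end{equation}
Small bursts thus have
\begin{equation}
\tau=2-\frac1\mu=2-\frac{1}{a_{large}-1}.
\label{tau}
\end{equation}
This is the classical return exponent of a stable process \cite{Bertoin96}, and it provides a second relation between measured quantities. It predicts $\tau=1.33\pm0.05$. The slow-loading values are $1.4\pm0.1$ \cite{Bares14} and $1.35\pm0.1$ \cite{Bares19}. In the same limit the bursts concentrate on the line $S=hD$, so that $\gamma=1$ and the durations have the exponent (\ref{tau}) too.

Second, the whole crossover away from Eq.~(\ref{small}) can be computed at slow driving. As $r\to0$ with $C$ and $s=S/h^\mu$ fixed, $C\Nb(S)$ tends to
\begin{equation}
F(s)=\frac{s^{1/\mu-1}}{\mu\,\Gamma(\beta)}\,\big\langle M\,(1+s^{1/\mu}M)^{\mu-2}\big\rangle ,
\label{F}
\end{equation}
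where $M>0$ is the Mittag-Leffler variable, with moments $\av{M^j}=\Gamma(1+j)/\Gamma(1+j/\mu)$. The local exponent $\tau_{\rm eff}=1-\ud\ln F/\ud\ln s$ obeys
\begin{equation}
2-1/\mu<\tau_{\rm eff}(s)<1+1/\mu ,
\label{range}
\end{equation}
and tends to these bounds as $s\to0$ and $s\to\infty$. The upper bound is the known exponent of heavy-tailed branching without threshold \cite{Goh03}. For $\mu=3/2$, we prove that $\tau_{\rm eff}$ increases monotonically from $4/3$ to $5/3$. Since $s\propto S/(CV)^{3/2}$, the exponent seen at a given size \emph{decreases} with the driving rate, which is the experimental trend. That thresholds can alter apparent exponents is known \cite{FontClos15,Villegas19}. Here the effect on $\tau$ requires the drops, since the two bounds in Eq.~(\ref{range}) merge at $\mu=2$.

Third, for fixed $r$ and $C>1$,
\begin{equation}
\Nb(S)\simeq\frac{r\beta}{\Gamma(1-\beta)}\,S^{-\mu}\qquad(S\to\infty).
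\label{large}
\end{equation}
The size distribution therefore ends in a steeper power law, with $\tau=a_{large}$, instead of an exponential cutoff. A possible break at $1$--$3$~mJ was noted in Ref.~\cite{Bares14}. If it marks the scale $\Pw_Ct_0$, then $t_0\sim3$--$10$~s, well above the averaging time of $0.2$~s used there.

The last observable is the mean shape $A_D(t)$. We compute it for quasi-static avalanches: $r=0$, an infinitesimal initial speed, and arrest at time $D$. Self-similarity is not needed here. A general centered L\'evy landscape without negative jumps gives Eq.~(\ref{gen}) with
\begin{equation}
\psi(\lambda)=\lambda+b\lambda^2+\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\nu(\ud z).
\label{psi}
\end{equation}
Here $b\ge0$ is the Brownian part and $\nu$ is the spectrum of drops, with $\int\min(z,z^2)\,\nu(\ud z)<\infty$. We assume $\int^\infty\ud\lambda/\psi<\infty$, the condition for avalanches to end. Defining $w(t)$ by $\int_{w(t)}^\infty\ud\lambda/\psi=t$, one finds
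\begin{equation}
A_D(t)=\frac{\psi'(w(D-t))-\psi'(w(D))}{\psi(w(D-t))}.
\label{shape}
\end{equation}
This is the continuous-state version of a formula of Gleeson and Durrett \cite{Gleeson17}, who found a leftward skew for power-law branching, asymptotically and numerically. We prove in Appendix D that, for \emph{every} $\nu\ne0$ and \emph{every} $D$,
\begin{equation}
A_D(t)>A_D(D-t)\qquad\text{for all }0<t<D/2 .
\label{skew}
\end{equation}
The Brownian landscape is thus the only one in this class with symmetric avalanches, and none gives a rightward skew. No viscoelastic retardation is required.

For the pure stable landscape, short avalanches have the strongly skewed shape $t(D-t)^{1/\beta}$ of Ref.~\cite{Gleeson17}. If instead $b>0$ and the drops have a finite second moment, short avalanches are parabolic and long ones develop a plateau, while Eq.~(\ref{skew}) holds throughout. These are the three features reported in Ref.~\cite{Bares14}. The comparison is qualitative, because the measured shapes are those of thresholded bursts normalized by their maximum.

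{\em Concluding discussion --} One hypothesis on the toughness landscape ties together observations that had been separate: i) the released power follows two power laws, whose exponents sum to $4$ and whose crossover does not depend on the rate; ii) the same index fixes the size exponent of small bursts, and the threshold makes the apparent exponent fall with the rate; iii) toughness drops make avalanches lean to the left. Table~\ref{tab} collects the numbers.

\begin{table}
\caption{Exponents measured at slow loading, with the zero-threshold LR and ABBM values and the present ones ($\tau$ and $\gamma$ for small bursts). The experimental and LR columns are from Ref.~\cite{Bares14}. Reference~\cite{Bares19} reports $\tau=1.35\pm0.1$ and $\gamma\approx1.10$ in experiment, and $\tau=1.30\pm0.03$ and $\gamma\approx1.14$ in thresholded LR simulations.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccc}
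 & Experiment & LR & ABBM & $\mu=3/2$\\
\hline
$a_{large}$ & $2.5\pm0.1$ & -- & none & $5/2$ (input)\\
$a_{small}$ & $1.4\pm0.15$ & $0.38$ & $\le1$ & $3/2$\\
$\tau$ & $1.4\pm0.1$ & $1.28$ & $1$ to $3/2$ & $4/3$\\
$\gamma$ & $1.38\pm0.05$ & $1.80$ & $2$ & $1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Several observations are not accounted for. The measured $\gamma$, and the duration exponent $1.85\pm0.06$ of Ref.~\cite{Bares19}, exceed our small-burst values. Deciding whether they are crossover values requires evaluating Eq.~(\ref{B}) over the experimental windows, which we have not done. The fast-loading value $\tau=1.1\pm0.15$ lies $1.6$ error bars below $4/3$. Equation~(\ref{F}) also implies that raising $C$ acts like raising $V$, whereas no dependence on $C$ was detected. The decay of the largest recorded power as $1/\sqrt{\delta t}$ is not explained. Nor is the value $\mu=3/2$ derived. It corresponds to drops distributed as $z^{-5/2}$, the burst law of a fiber bundle \cite{Hemmer92}, and we conjecture that the drops come from the collective failure of sintered contacts.

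The hypothesis can be tested on existing records without a threshold or a fitting window. Differentiating Eq.~(\ref{laplace}) gives, at every driving rate,
\begin{equation}
\frac{\av{\Pw}\,\av{e^{-\lambda\Pw}}}{\av{\Pw\,e^{-\lambda\Pw}}}-1=(\lambda\Pw_C)^{\mu-1}.
\label{test}
\end{equation}
For $1/\lambda$ above the noise level, data at all rates should fall on a single power law, of exponent $1/2$, running through the crossover. The ABBM model would give exponent $1$.

{\em Appendix A: Reduction to the mean speed --} Equation~(\ref{motion}) can be written
\[
\eta v_i=\Big[X_i(c_i)-\Big(k+\sum_{j\ne i}J_{ij}\Big)c_i\Big]+\sum_{j\ne i}J_{ij}c_j+kVt,
\]
with $c_i=\int_0^tv_i$. The bracket is a L\'evy process without negative jumps evaluated at $c_i$, and the other terms are non-decreasing linear functions of $c_j$ and $t$. Such a system has a unique non-negative solution, which is an affine Markov process \cite{Caballero17}. Its generator is the drift due to $kVt$ plus, for each $i$, $v_i$ times the generator of the terms evaluated at $c_i$. Apply it to $e^{-\lambda v}$ with $v=N^{-1}\sum_iv_i$. The elastic terms cancel because $J$ is symmetric, and $e^{-\lambda v}$ is multiplied by
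\[
\frac{k}{\eta}\lambda(v-V)+Nv\,\sigma\Big(\frac{\lambda}{N\eta}\Big)^{\mu}.
\]
This depends on the $v_i$ through $v$ only, and becomes Eq.~(\ref{gen}) in reduced units. A general landscape gives Eq.~(\ref{psi}) in the same way. Started from $v=x$, the process obeys \cite{Kawazu71}
\begin{equation}
\av{e^{-\lambda v(t)}}_x=\exp\Big[-xu_t(\lambda)-r\int_0^tu_s(\lambda)\,\ud s\Big],
\label{trans}
\end{equation}
where $\dot u_t=-\psi(u_t)$ and $u_0=\lambda$. Letting $t\to\infty$ gives Eq.~(\ref{laplace}).

{\em Appendix B: Distribution of power --} For $|\arg u|\le\pi$ one has $|1+u^\beta|\ge\sin(\pi\beta)\max(1,|u|^\beta)$. Hence $\Phi$ is analytic off the negative axis, and
\[
|\Phi(\lambda)|\le K|\lambda|^{1-\beta},\qquad K=[(1-\beta)\sin\pi\beta]^{-1}.
\]
Moreover $\Phi\simeq\lambda^{1-\beta}/(1-\beta)$ at infinity, uniformly in the argument. So $e^{-r\Phi}$ decays as a stretched exponential in a sector slightly wider than the right half-plane, and $\rho$ is continuous. Outside that sector, the decay of $e^{\lambda v}$ dominates. The inversion contour can thus be folded onto the cut:
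\[
\rho(v)=\frac1\pi\int_0^\infty e^{-vs}\,\mathrm{Im}\,e^{-r\Phi(se^{-i\pi})}\,\ud s .
\]
Define
\[
I(s)=-\mathrm{Im}\,\Phi(se^{-i\pi})=\int_0^s\frac{u^\beta\sin\pi\beta\;\ud u}{1+2u^\beta\cos\pi\beta+u^{2\beta}} .
\]
The term of first order in $r$ is $(r/\pi)\int e^{-vs}I(s)\,\ud s$, which equals $rm(v)/v$ after integration by parts.

To bound the remainder, use $|\mathrm{Im}\,z^j|\le j|z|^{j-1}|\mathrm{Im}\,z|$, which gives $|\mathrm{Im}(e^{-z}+z)|\le|\mathrm{Im}\,z|(e^{|z|}-1)$. Put $s=y/v$ and $\epsilon=r/v^{1-\beta}\le1$. Since $e^{\epsilon a}-1\le\epsilon e^a$ for $a\ge0$,
\[
\Big|\rho-\frac{rm}{v}\Big|\le\frac{r\epsilon}{\pi v}\int_0^\infty e^{-y+Ky^{1-\beta}}I(y/v)\,\ud y .
\]
Now $I(s)$ lies between two positive multiples of $\min(s^{1+\beta},s^{1-\beta})$, so $I(y/v)\le\mathrm{const}\,(1+y^2)I(1/v)$. Since $I$ increases, $m(v)\ge I(1/v)/(\pi e)$. The right-hand side is therefore at most $\mathrm{const}\,\epsilon\,rm/v$, with a constant depending on $\beta$ only. This is Eq.~(\ref{rho}).

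We also need $\rho>0$ on $(0,\infty)$. The transform of $m$ is $\Phi'$, so Eq.~(\ref{laplace}) gives $v\rho(v)=r\int_0^vm(v-y)\rho(y)\,\ud y$. This is positive because the support of $\rho$ is $[0,\infty)$ \cite{Keller12}.

Let $v_\delta$ be the average of $v$ over a window $\delta=\delta t$. The Feynman-Kac formula and Eq.~(\ref{gen}) give $\av{e^{-\lambda v_\delta}}=e^{-r\Phi_\delta(\lambda)}$ with $\Phi_\delta=\int_0^\infty U\,\ud t$, where
\[
\dot U=(\lambda/\delta)\,\mathbf 1_{t<\delta}-U-U^\mu,\qquad U(0)=0 .
\]
Jensen's inequality gives $\Phi_\delta\ge\Phi$. Next, $U\le\lambda t/\delta$ on $[0,\delta]$ and $\int_\delta^\infty U=\Phi(U(\delta))$, so $\Phi_\delta\le\Phi+\lambda\delta/2$. With $\Phi\ge\lambda/(1+\lambda^\beta)$, this gives the stated relative bound.

Integrating the equation for $U$ gives $\lambda-\Phi_\delta=\int U^\mu$. As $\lambda\to0$, $U/\lambda$ tends from below to the exponentially decaying solution $U_1$ of $\dot U_1=\delta^{-1}\mathbf 1_{t<\delta}-U_1$, $U_1(0)=0$. Hence $\av{e^{-\lambda v_\delta}}-1+r\lambda\simeq r\lambda^\mu\int U_1^\mu$. For $1<\mu<2$, this is equivalent to a tail $\mathrm{Prob}(v_\delta>v)\propto v^{-\mu}$ (Ref.~\cite{BGT}, Theorem 8.1.6).

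{\em Appendix C: Bursts --} The process is recurrent and has no downward jumps, so from $v>h$ it reaches $h$ in finite time \cite{Duhalde14}. Let $D'$ be this time, $S'$ the integral of the speed until then, and $\varphi_{p,q}(v)=\av{e^{-pS'-qD'}}_v$. Theorem 1 of Ref.~\cite{Duhalde14} states that $\varphi_{p,q}(v)=f(v)/f(h)$ for $p\ge0$ and $q>0$, with $f$ given by Eq.~(\ref{f}).

Within one burst, let $S'(t)$ and $D'(t)$ be the size and duration remaining at time $t$. Then
\[
1-e^{-pS-qD}=\int_{\rm burst}[q+pv(t)]\,e^{-pS'(t)-qD'(t)}\,\ud t,
\]
because the integrand is a total derivative. Sum over bursts and average per unit time. Stationarity and the Markov property give $B=\int_h^\infty(q+pv)\rho\,\varphi_{p,q}\,\ud v$ for all $p,q\ge0$. This proves Eq.~(\ref{B}). At $q=0$ it reads
\begin{equation}
\int_0^\infty e^{-pS}\Nb(S)\,\ud S=\int_h^\infty v\rho(v)\,\varphi_{p,0}(v)\,\ud v .
\label{NL}
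\end{equation}

All three limits follow from one pair of bounds. For $p>0$, let $\theta_\pm>0$ solve $\psi(\theta_-)=p$ and $\psi(\theta_+)-\theta_+/C=p$. By Eq.~(\ref{gen}), the bounded process $Z=\exp[-\theta v(t)-p\int_0^tv]$ has drift $Z\,[v(\psi(\theta)-p)-r\theta]$. For $\theta=\theta_-$ this is negative. For $\theta=\theta_+$ it equals $Z\theta_+(v-h)/C$, which is non-negative above the threshold. Optional stopping at $D'$ gives
\begin{equation}
e^{-\theta_+(v-h)}\le\varphi_{p,0}(v)\le e^{-\theta_-(v-h)} .
\label{sandwich}
\end{equation}

(i) Small bursts. As $p\to\infty$, $\theta_\pm\simeq p^{1/\mu}$, so the right-hand side of Eq.~(\ref{NL}) is asymptotic to $h\rho(h)p^{-1/\mu}$. Since $\Nb$ is monotone, Karamata's Tauberian theorem and the monotone density theorem \cite{BGT} give Eq.~(\ref{small}).

For the joint law, set $p'=p+q/h$. Since $D\le S/h$ and $D'\le S'/h$,
\[
hp'\int_h^\infty\rho\,\varphi_{p',0}\,\ud v\le B(p,q)\le B(p',0).
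\]
Both sides are asymptotic to $h\rho(h)\,p'^{\,1-1/\mu}$ as $p'\to\infty$. This limit depends on $p+q/h$ only. By the continuity theorem for Laplace exponents, the rescaled burst measure converges to a measure carried by the line $S=hD$.

(ii) Slow driving. In Eq.~(\ref{NL}), put $S=h^\mu s$ and $v=h(1+z)$, and replace $p$ by $p/h^\mu$. Let $r\to0$ at fixed $C$. Then $h\theta_\pm\to p^{1/\mu}$. The relative error in Eq.~(\ref{rho}) is $O(h^\beta/C)$, uniformly for $v\ge h$. Also $m(v)\le\mathrm{const}\,v^{\beta-1}$. Dominated convergence gives
\[
\int_0^\infty\! e^{-ps}C\Nb(h^\mu s)\,\ud s\to\int_0^\infty\frac{(1+z)^{\beta-1}}{\Gamma(\beta)}\,e^{-zp^{1/\mu}}\ud z .
\]
The variable $M^{-\mu}$ is positive stable of index $1/\mu$, so $e^{-zp^{1/\mu}}=\av{e^{-p(z/M)^\mu}}$. Substituting $z=Ms^{1/\mu}$ identifies the limit with the transform of Eq.~(\ref{F}). The convergence is pointwise because $\Nb$ is monotone and $F$ is continuous.

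With $y=s^{1/\mu}M$, differentiation gives
\[
\tau_{\rm eff}=2-\frac1\mu+\frac{2-\mu}{\mu}\,\frac{\av{My(1+y)^{\mu-3}}}{\av{M(1+y)^{\mu-2}}} .
\]
The last ratio is a weighted mean of $y/(1+y)$. It lies in $(0,1)$ and, by dominated convergence, tends to $0$ as $s\to0$ and to $1$ as $s\to\infty$. This proves Eq.~(\ref{range}).

Now let $\mu=3/2$. Let $\xi_a$ denote independent gamma variables of shape $a$, and let $\tilde M$ be an independent variable with the law of $M$ weighted by $M$. Since $(1+y)^{-1/2}=\av{e^{-y\xi_{1/2}}}$, we have $F\propto s^{-1/3}\av{\exp(-s^{2/3}\xi_{1/2}\tilde M)}$. For real $j\ge0$, the duplication and triplication formulas give
\begin{align*}
\av{(\xi_{1/2}\tilde M)^j}&\propto\frac{\Gamma(\frac12+j)\,\Gamma(1+j)}{\Gamma(\frac23+\frac{2j}3)}\\
&\propto(\tfrac94)^j\,\Gamma(\tfrac13+\tfrac{2j}3)\,\Gamma(1+\tfrac{2j}3).
\end{align*}
So $\xi_{1/2}\tilde M$ has the law of $\frac94(\xi_{1/3}\xi_1)^{2/3}$, and
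\[
F(s)=\frac{s^{-1/3}}{\sqrt\pi\,\Gamma(2/3)}\Big\langle e^{-\frac94(s\,\xi_{1/3}\xi_1)^{2/3}}\Big\rangle .
\]
The exponential is jointly log-concave in $\ln s$, $\ln\xi_{1/3}$ and $\ln\xi_1$, and each $\ln\xi_a$ has a log-concave density. Marginals of log-concave functions are log-concave \cite{Prekopa73}. Hence $\ln F$ is concave in $\ln s$, and $\tau_{\rm eff}$ is monotone.

(iii) Large bursts. Equation~(\ref{NL}) gives
\[
\int_0^\infty(1-e^{-pS})\Nb\,\ud S=\int_h^\infty v\rho\,(1-\varphi_{p,0})\,\ud v .
\]
For $C>1$, $\theta_+\le p/(1-1/C)$, so $1-\varphi_{p,0}(v)\le\mathrm{const}\,\min(1,pv)$. Split the descent from $v=y/p$ at a fixed level $h'>h$, and let $p\to0$. The part from $h'$ to $h$ contributes a factor tending to $1$. By Eq.~(\ref{sandwich}) at threshold $h'$, the other factor lies asymptotically between $e^{-y/(1-r/h')}$ and $e^{-y}$. As $h'$ is arbitrary, $\varphi_{p,0}(y/p)\to e^{-y}$. Since $v\rho\simeq r\beta v^{-1-\beta}/\Gamma(1-\beta)$, dominated convergence shows that the integral is asymptotic to $rp^\beta$. The same Tauberian theorems give $\int_S^\infty\Nb\simeq rS^{-\beta}/\Gamma(1-\beta)$, and then Eq.~(\ref{large}).

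{\em Appendix D: Shape --} Set $r=0$ and $g=\psi(w)=-\dot w$. By Eq.~(\ref{trans}), the arrest time from speed $x$ has distribution function $e^{-xw(t)}$ and density $xg(t)e^{-xw(t)}$. The Markov property gives
\begin{align*}
A_D(t)&=\lim_{x\to0}\frac{g(D-t)\av{v(t)^2e^{-v(t)w(D-t)}}_x}{x\,g(D)\,e^{-xw(D)}}\\
&=-\frac{g(D-t)}{g(D)}\,\partial_\lambda^2u_t\big|_{\lambda=w(D-t)} .
\end{align*}
Equation~(\ref{shape}) follows from $\partial_\lambda u_t=\psi(u_t)/\psi(\lambda)$ and $u_t(w(D-t))=w(D)$.

Equivalently, $A_D(t)=\int_{D-t}^D\psi''(w)\,g\,\ud t'/g(D-t)$. If $b>0$, then $\psi''(w)\to2b$ and $g\simeq1/(bt^2)$ at short times, so $A_D\simeq2bt(D-t)/D$ for small $D$. At long times, $g(t+t')/g(t)$ tends to $e^{-t'}$ from below. So if $\psi''(0)<\infty$, then $A_D\to\psi''(0)$ when $t$ and $D-t$ are both large.

To prove Eq.~(\ref{skew}), define the functions of time
\[
Y=\frac1g,\quad L=\frac{\psi'(w)}2,\quad Q=\frac{\psi'(w)^2-2\psi(w)\psi''(w)}4 .
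\]
They obey $\dot Y=2LY>0$ and $\dot L=Q-L^2<0$, with $L(0^+)=\infty$. As a function of $w$, $Q$ has derivative $-\psi\psi'''/2$, which is positive when $\nu\ne0$. It tends to $1/4$ as $w\to0$, because $w\psi''(w)\to0$. Since $w$ decreases with time, $Q$ is positive and strictly decreasing in time.

Fix $t<s$ with $t+s=D$. Equation~(\ref{shape}) gives
\begin{equation}
A_D(t)-A_D(s)=2\,[Y(s)-Y(t)]\,[R-L(D)],
\label{diff}
\end{equation}
where
\[
R=\frac{Y(s)L(s)-Y(t)L(t)}{Y(s)-Y(t)} .
\]
We must show that $R>L(D)$. Choose $\omega>0$ with $\omega^2=\int_t^sQ\,\ud Y/\int_t^s\ud Y$, so that $Q(s)<\omega^2<Q(t)$. The derivative of $Y(L^2-\omega^2)$ is $(Q-\omega^2)\dot Y$. This function therefore takes the same value $\kappa$ at $t$ and at $s$, and $\kappa>0$ because $L(t)^2>Q(t)>\omega^2$. In particular, $L>\omega$ on $(0,s]$.

Wherever $L>\omega$, define a clock $T$ by $L=\omega\coth\omega T$. At the two times $t$ and $s$ we then have $Y=\kappa\sinh^2(\omega T)/\omega^2$ and $YL=\kappa\sinh(2\omega T)/(2\omega)$. The addition formulas give
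\[
R=\omega\coth\omega[T(s)+T(t)] .
\]
If $L(D)\le\omega$, then $R>L(D)$ at once. Otherwise $T$ is defined on $(0,D]$, with $T(0^+)=0$ and
\[
\dot T=\frac{L^2-Q}{L^2-\omega^2}.
\]
This rate is below $1$ before time $t$ and above $1$ after time $s$. Hence $T(t)<t=D-s<T(D)-T(s)$. Since $\coth$ decreases, $R>\omega\coth\omega T(D)=L(D)$. With Eq.~(\ref{diff}), this proves Eq.~(\ref{skew}).

\end{document}
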